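# The 1/L barrier in min-max optimization: absent under cohypomonotonicity, sharp under the weak Minty condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known first-order complexity bounds for $L$-smooth nonconvex–nonconcave min-max problems, under $\rho$-cohypomonotonicity or the $\rho$-weak Minty condition, require $\rho<1/L$. This has been conjectured to be the limit of first-order methods. We settle the question under both assumptions. Under cohypomonotonicity there is no limit: for every $\rho$, a deterministic method finds an $\varepsilon$-stationary point with $O(1/\varepsilon)$ oracle calls, independently of the dimension and with constraints allowed. Under the weak Minty condition the limit is sharp: at $\rho=1/L$, every randomized algorithm needs a number of queries exponential in the dimension. Our method follows DINGO in minimizing the gradient norm as a surrogate objective. The main new tool is a version of this surrogate that is smooth and whose gradient needs no second derivatives.

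## 1. Problem and results

Consider
$$\min_x\max_y\ f(x,y)+p(x)-q(y)$$
on Euclidean spaces. Here $\nabla f$ is $L$-Lipschitz, and $p,q$ are proper, closed and convex, for example indicators of constraint sets. Write
$$z=(x,y),\qquad S(x,y)=(x,-y),\qquad F=S\nabla f,\qquad B(z)=\partial p(x)\times\partial q(y).$$
We call $T=F+B$ a *min-max operator*. The goal is a pair $(z,v)\in\operatorname{gra}T$, meaning $v\in T(z)$, with $\|v\|\le\varepsilon$.

An *oracle call* evaluates $\nabla f$ once and a proximal map of each of $p$ and $q$. The distance from the starting point to a zero $z^*$ of $T$ is denoted by $R$.

The operator $T$ is **$\rho$-cohypomonotone** if
$$\langle v-v',z-z'\rangle\ge-\rho\|v-v'\|^2\qquad\text{for all }(z,v),(z',v')\in\operatorname{gra}T. \tag{1}$$
It satisfies the **$\rho$-weak Minty condition** if (1) holds with $(z',v')=(z^*,0)$ for some zero $z^*$.

### Previous results

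| Assumption | Range of $\rho$ | Oracle calls | Source |
|---|---|---|---|
| weak Minty | $<1/(8L)$, unconstrained | $O(\varepsilon^{-2})$ | [8] |
| weak Minty | $<1/(2L)$ | $O(\varepsilon^{-2})$ | [14] |
| weak Minty | up to about $0.63/L$, unconstrained | $O(\varepsilon^{-2})$ | [9] |
| weak Minty | $<1/L$ | $\tilde O(\varepsilon^{-2})$, then $O(\varepsilon^{-2})$ | [2], [15] |
| cohypomonotone | $<1/(2L)$ | $O(\varepsilon^{-1})$ | [12], [5] |
| cohypomonotone | $<1/L$ | $\tilde O\big((1-\rho L)^{-2}LR/\varepsilon\big)$ | [2] |

To my knowledge, the widest known range is that of Alacaoglu, Kim and Wright [2]. They record the conjecture that "first-order methods can tolerate a value of $\rho$ no larger than $1/L$". They attribute it to Fan, Li and Chen [9], who work with the weak Minty condition. Recent stochastic results such as [17] also stay below this threshold.

The negative results in this literature concern specific algorithms: extragradient and optimistic gradient [10], and the relaxed proximal point method [15]. The *exact* proximal point method converges for every $\rho$ if its step exceeds $2\rho$ (see [10]). For large $\rho$, however, each of its steps is itself a nonconvex–nonconcave problem.

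### New results

All constants hidden in $O(\cdot)$ below are absolute.

**Theorem 1 (no barrier under cohypomonotonicity).** Let $T$ be a min-max operator that has a zero and is $\rho$-cohypomonotone, for any $\rho\ge0$. Put $\kappa=\max\{1,\rho L\}$. A deterministic algorithm, given $L,\rho,\varepsilon$ and a starting point, returns $(z,v)\in\operatorname{gra}T$ with $\|v\|\le\varepsilon$ after
$$O\!\left(\kappa\,\frac{LR}{\varepsilon}+\kappa^2\log(2\kappa)\right)$$
oracle calls.

Deterministic methods need $\Omega(LR/\varepsilon)$ calls even for convex–concave $f$ [20]. The rate is therefore optimal for each fixed value of $\rho L$. In the previously known range $\rho<1/L$, Theorem 1 removes both the logarithm and the factor $(1-\rho L)^{-2}$ from the bound of [2].

The main step concerns **$\mu$-expansive** operators, which satisfy $\|v-v'\|\ge\mu\|z-z'\|$ on their graph, with $\mu>0$.

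**Theorem 2.** Let $T$ be a $\mu$-expansive min-max operator, let $\nabla f$ be $\ell$-Lipschitz, and put $K=3+4\ell/\mu$. Given $(z^0,v^0)\in\operatorname{gra}T$ and $\delta\in(0,1)$, a deterministic algorithm returns $(z,v)\in\operatorname{gra}T$ with $\|v\|\le\delta\|v^0\|$ after at most
$$2\lceil40K^2\log(27/\delta)\rceil+2$$
oracle calls.

For example, $f(x,y)=h(x)+\langle Ax,y\rangle$ with $p=q=0$ gives an expansive operator whenever $\nabla h$ is Lipschitz and $A$ is invertible. A $\mu$-expansive operator is $(1/\mu)$-cohypomonotone. In this example the smallest admissible $\rho L$ can be arbitrarily large.

By Hadamard's global inverse function theorem, Theorem 2 also covers every unconstrained $C^2$ function whose Hessian has singular values in $[\mu,\ell]$. For that class, Hamiltonian gradient descent [1] uses Hessian–vector products, and its bound depends on a Lipschitz constant of the Hessian. Theorem 2 needs neither.

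**Theorem 3 (sharp barrier under the weak Minty condition).** Let $L,R>0$ and $n\ge2$. Consider a randomized algorithm that starts at the origin and makes $N$ queries. Each query may return the value of $f$ and all derivatives that exist at the query point. Then there is an unconstrained problem, with $x\in\mathbb R^{n+1}$ and $y$ of any prescribed dimension, such that:

- $\nabla f$ is $L$-Lipschitz;
- the weak Minty condition holds with $\rho=1/L$ at a zero $z^*$ with $\|z^*\|=R$;
- the algorithm outputs a point with $\|F(z)\|<LR/16$ with probability at most $(N+1)e^{-3n/8}$.

**The min-max structure is necessary in Theorem 1.** If $A$ is orthogonal, the operator $z\mapsto L(Az-b)$ is $L$-Lipschitz and $(1/L)$-cohypomonotone. Dereziński, Epperly and Meyer [7] show that, for large $n$ and orthogonal $A\in\mathbb R^{n\times n}$, reaching $\|Az-b\|\le\|b\|/2$ with probability $2/3$ requires $\lceil n/2\rceil$ products with $A$ in the worst case.

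Together with [2], these results determine exactly when a dimension-free complexity bound exists:

| | weak Minty | cohypomonotone |
|---|---|---|
| general Lipschitz operators | iff $\rho L<1$ | iff $\rho L<1$ |
| min-max problems | **iff $\rho L<1$** (Theorem 3) | **for every $\rho$** (Theorem 1) |

### The idea

DINGO [6], following Newton-MR [16], goes beyond convexity by minimizing $\frac12\|\nabla f\|^2$ in place of $f$. Progress then depends on the singular values of the Hessian, and the signs of its eigenvalues are irrelevant. This suits the long proximal steps above, whose subproblems are nonmonotone but expansive.

Under our assumptions that surrogate cannot be used directly. It need not be differentiable, its gradient involves the Hessian, and it ignores $p$ and $q$. We replace it by the *difference of two saddle envelopes in which the two players' step sizes are exchanged*. Saddle envelopes come from [3, 11], and subtracting two regularizations recalls the D-gap function [13, 18]. We show that this particular difference is smooth, is equivalent to the squared residual, and satisfies a Polyak–Łojasiewicz inequality under expansiveness alone.

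## 2. A smooth surrogate for the squared residual

In Sections 2 and 3 we divide $f,p,q$ by $4\ell$. Thus $F$ is $\frac14$-Lipschitz, $\mu$ denotes the rescaled expansion constant, and $K=3+1/\mu$.

Define the block-diagonal matrices
$$\Gamma_1=\operatorname{diag}(I,2I),\qquad \Gamma_2=\operatorname{diag}(2I,I),\qquad\text{so that }\Gamma_2-\Gamma_1=S.$$
The map $(I+\Gamma_iB)^{-1}$ applies a proximal map in each block, so it is nonexpansive. Hence
$$C_i(w,s)=(I+\Gamma_iB)^{-1}\big(w-\Gamma_iF(s)\big)$$
is $1$-Lipschitz in $w$ and $\frac12$-Lipschitz in $s$. Evaluating it costs one oracle call.

Let $z_i(w)=(x_i(w),y_i(w))$ be the unique fixed point of $C_i(w,\cdot)$, and put $v_i(w)=\Gamma_i^{-1}(w-z_i(w))$. The fixed-point equation is equivalent to $w\in z+\Gamma_iT(z)$. Therefore
$$(z_i(w),v_i(w))\text{ is the unique }(z,v)\in\operatorname{gra}T\text{ with }z+\Gamma_iv=w. \tag{2}$$
The Lipschitz bounds for $C_i$ show that $z_i$ is $2$-Lipschitz. Consequently $v_i$ is $3$-Lipschitz.

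For $z\in\operatorname{dom}p\times\operatorname{dom}q$, let
$$\varphi_i(z;w)=f(z)+p(x)-q(y)+\tfrac12\langle z-w,S\Gamma_i^{-1}(z-w)\rangle,$$
and put $M_i(w)=\varphi_i(z_i(w);w)$.

The quadratic term has curvature of magnitude at least $\frac12>\frac14$ in each block. So $\varphi_i$ is convex in $x$ and concave in $y$. By (2), $z_i(w)$ satisfies both first-order optimality conditions, and hence
$$\varphi_i(x_i(w),y;w)\le M_i(w)\le\varphi_i(x,y_i(w);w) \tag{3}$$
for all $x\in\operatorname{dom}p$ and $y\in\operatorname{dom}q$.

**Lemma 4.** The function $M_i$ is differentiable, with $\nabla M_i=Sv_i$.

*Proof.* Drop the index $i$. Let $(x,y)=z(w)$ and $(x',y')=z(w+h)$. By (3),
$$\varphi(x',y;w+h)-\varphi(x',y;w)\le M(w+h)-M(w)\le\varphi(x,y';w+h)-\varphi(x,y';w).$$
Each outer expression equals
$$\langle S\Gamma^{-1}(w-\zeta),h\rangle+\tfrac12\langle h,S\Gamma^{-1}h\rangle,$$
with $\zeta=(x',y)$ or $\zeta=(x,y')$. In both cases $\|\zeta-z(w)\|\le2\|h\|$. So both expressions equal $\langle Sv(w),h\rangle+O(\|h\|^2)$. ∎

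Our surrogate is
$$\boxed{\ \Psi=M_1-M_2,\qquad\nabla\Psi=S(v_1-v_2).\ }$$
Its gradient is $6$-Lipschitz.

**Lemma 5.** For every $w$, we have $\Psi(w)\ge0$ and
$$\tfrac16\|v_1(w)\|\le\sqrt{\Psi(w)}\le4\|v_1(w)\|. \tag{4}$$
If $T$ is $\mu$-expansive, then also
$$\Psi(w)\le K^2\|\nabla\Psi(w)\|^2. \tag{5}$$

*Proof.* Suppress the argument $w$. Write $v_i=(v_i^x,v_i^y)$ and $\Delta=\|v_1-v_2\|=\|\nabla\Psi\|$. By the choice of $\Gamma_1$ and $\Gamma_2$,
$$\varphi_1(z;w)-\varphi_2(z;w)=\tfrac14\|z-w\|^2.$$
Apply (3), for both values of $i$, at the points $(x_1,y_2)$ and $(x_2,y_1)$. This gives
$$\tfrac14\|(x_1,y_2)-w\|^2\le\Psi\le\tfrac14\|(x_2,y_1)-w\|^2.$$
By (2), these inequalities read
$$\tfrac14\|(v_1^x,v_2^y)\|^2\le\Psi\le\|(v_2^x,v_1^y)\|^2.$$
Both mixed vectors lie within distance $\Delta$ of $v_1$. Therefore $\Psi\ge0$ and
$$\|v_1\|\le2\sqrt\Psi+\Delta,\qquad\sqrt\Psi\le\|v_1\|+\Delta. \tag{6}$$

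Since $\Psi$ is nonnegative with $6$-Lipschitz gradient, $\Delta^2\le12\Psi$. With (6), this proves the left inequality in (4).

Next, $w+Sv_1=z_1+\Gamma_2v_1$, so (2) gives $v_2(w+Sv_1)=v_1$. As $v_2$ is $3$-Lipschitz, $\Delta\le3\|v_1\|$. With (6), this proves the right inequality in (4).

Finally, $z_1+\Gamma_1v_1=z_2+\Gamma_2v_2$ implies
$$Sv_1=(z_1-z_2)+\Gamma_2(v_1-v_2).$$
Expansiveness gives $\|z_1-z_2\|\le\Delta/\mu$, so $\|v_1\|\le(1/\mu+2)\Delta$. By (6), $\sqrt\Psi\le K\Delta$. ∎

## 3. Proof of Theorem 2

We run gradient descent on $\Psi$, tracking each $z_i(w)$ with one contraction step per iteration.

**Algorithm.** Set $w_0=z^0+\Gamma_1v^0$ and $s_{1,0}=s_{2,0}=z^0$. Let $J=\lceil40K^2\log(27/\delta)\rceil$. For $k=0,\dots,J-1$, compute
$$
\begin{aligned}
g_k&=S\big[\Gamma_1^{-1}(w_k-s_{1,k})-\Gamma_2^{-1}(w_k-s_{2,k})\big],\\
w_{k+1}&=w_k-\tfrac1{10}g_k,\\
s_{i,k+1}&=C_i(w_{k+1},s_{i,k}),\qquad i=1,2.
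\end{aligned}
$$
Return
$$z=C_1(w_J,s_{1,J}),\qquad v=\Gamma_1^{-1}(w_J-z)-F(s_{1,J})+F(z).$$

The definition of $C_1$ gives $v\in T(z)$. The algorithm makes $2J+2$ oracle calls.

**One iteration.** Put $\Psi_k=\Psi(w_k)$ and $r_k=\sum_{i=1}^2\|s_{i,k}-z_i(w_k)\|$. Then $\|g_k-\nabla\Psi(w_k)\|\le r_k$. Smoothness and the polarization identity give
$$
\begin{aligned}
\Psi_{k+1}&\le\Psi_k-\tfrac1{10}\langle\nabla\Psi(w_k),g_k\rangle+\tfrac3{100}\|g_k\|^2\\
&\le\Psi_k-\tfrac1{20}\|\nabla\Psi(w_k)\|^2+\tfrac1{20}r_k^2-\tfrac1{50}\|g_k\|^2.
\end{aligned}
$$
Each $C_i(w,\cdot)$ is a $\frac12$-contraction and each $z_i$ is $2$-Lipschitz. Hence $r_{k+1}\le\frac12r_k+\frac15\|g_k\|$, and so
$$r_{k+1}^2\le\tfrac12r_k^2+\tfrac2{25}\|g_k\|^2.$$
Let $\Lambda_k=\Psi_k+\frac15r_k^2$. Using $\frac2{125}<\frac1{50}$ and (5), we obtain
$$\Lambda_{k+1}\le\Big(1-\frac1{20K^2}\Big)\Psi_k+\frac3{20}r_k^2\le\Big(1-\frac1{20K^2}\Big)\Lambda_k.$$

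**Initial value.** By (2), we have $z_1(w_0)=z^0$, $v_1(w_0)=v^0$ and $z_2(w_0+Sv^0)=z^0$. Thus $r_0\le2\|v^0\|$. With (4), this gives $\Lambda_0\le17\|v^0\|^2$.

**Output.** We have $\|z-z_1(w_J)\|\le\frac12r_J$ and $\|z-s_{1,J}\|\le\frac32r_J$. Hence
$$\|v-v_1(w_J)\|\le\tfrac12r_J+\tfrac38r_J\le r_J.$$
By (4) and Cauchy–Schwarz,
$$\|v\|^2\le\big(6\sqrt{\Psi_J}+r_J\big)^2\le41\Lambda_J\le697\,e^{-J/(20K^2)}\|v^0\|^2\le\delta^2\|v^0\|^2.\qquad∎$$

## 4. Proof of Theorem 1

We return to the original scaling. Put $\lambda=\max\{\rho,1/L\}$. Then $T$ is $\lambda$-cohypomonotone and $\kappa=\lambda L$.

### 4.1 Long proximal steps

Define
$$\mathcal G=\{(z+2\lambda v,\ \lambda v):(z,v)\in\operatorname{gra}T\}.$$
This is the image of $\operatorname{gra}T$ under an invertible linear map, so we pass freely between the two sets. It contains $(z^*,0)$. By (1),
$$\langle V-V',a-a'\rangle\ge\|V-V'\|^2\qquad\text{for all }(a,V),(a',V')\in\mathcal G. \tag{7}$$

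**Lemma 6.** Given $(a,V)\in\mathcal G$, a target point $c$ and $\delta\in(0,\frac12]$, one can compute $(a',V')\in\mathcal G$ with
$$\|a'-c\|\le\delta\|a-c\|$$
using $O(\kappa^2\log(1/\delta))$ oracle calls.

*Proof.* The operator $T_c(z)=z+2\lambda T(z)-c$ is the min-max operator of
$$f_c(z)=2\lambda f(z)+\tfrac12\langle z-c,S(z-c)\rangle,\qquad 2\lambda p,\qquad2\lambda q.$$
The gradient of $f_c$ is $(2\kappa+1)$-Lipschitz. If $(\Delta z,\Delta v)$ is a difference of two points of $\operatorname{gra}T$, then (1) gives
$$\|\Delta z+2\lambda\Delta v\|^2=\|\Delta z\|^2+4\lambda\big(\langle\Delta v,\Delta z\rangle+\lambda\|\Delta v\|^2\big)\ge\|\Delta z\|^2.$$
So $T_c$ is $1$-expansive, as also observed in [10].

The input supplies a point of $\operatorname{gra}T_c$ whose second component is $a-c$. Apply Theorem 2 to $T_c$, with $K=8\kappa+7$. ∎

### 4.2 An outer iteration that tolerates constant relative error

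We use the dual Halpern iteration of Yoon, Kim, Suh and Ryu [19] and adapt their Lyapunov argument to inexact steps. A fixed accuracy $\delta=\frac16$ suffices, which avoids a factor $\log(1/\varepsilon)$.

Fix $N\ge1$ and $(a_0,V_0)\in\mathcal G$. Put $m_k=N+1-k$, $c_0=a_0$ and $u_0=0$. For $k=0,\dots,N$, set
$$h_k=\frac{V_k-u_k}{m_k},\qquad u_{k+1}=u_k+h_k.$$
If $k<N$, also set $c_{k+1}=c_k-m_{k+1}h_k$, and use Lemma 6 to find $(a_{k+1},V_{k+1})\in\mathcal G$ with
$$\|a_{k+1}-c_{k+1}\|\le\tfrac16\|a_k-c_{k+1}\|. \tag{8}$$

**Lemma 7.** With $R_0=\|a_0-z^*\|$, we have $\|V_N\|\le2R_0/(N+1)$.

*Proof.* Define
$$e_k=a_k-c_k,\qquad b_k=V_k-V_N,\qquad d_k=u_k-V_N,$$
$$D=\sum_{k=0}^N\|h_k\|^2,\qquad E=\sum_{k=0}^N\frac{\|e_k\|^2}{m_k^2}.$$
For $k<N$, put $\omega_k=1/(m_km_{k+1})$. Note that $e_0=0$, $d_0=-V_N$ and $d_N=-h_N$.

*Step 1: the errors are controlled by $D$.* For $k<N$ we have $m_k\le2m_{k+1}$, so (8) gives
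$$\frac{\|e_{k+1}\|}{m_{k+1}}\le\frac13\,\frac{\|e_k\|}{m_k}+\frac16\|h_k\|.$$
Taking $\ell_2$ norms over $k$ yields $\sqrt E\le\frac13\sqrt E+\frac16\sqrt D$. Thus
$$\sqrt E\le\tfrac14\sqrt D. \tag{9}$$

*Step 2: two telescoping identities.* For $k<N$,
$$h_k=d_{k+1}-d_k=\frac{b_k-d_k}{m_k},\qquad\frac{d_{k+1}}{m_{k+1}}=\frac{d_k}{m_k}+\omega_kb_k.$$
Expanding squares gives
$$\omega_k\|b_k\|^2=\frac{\|d_{k+1}\|^2}{m_{k+1}}-\frac{\|d_k\|^2}{m_k}+\|h_k\|^2.$$
Summing over $k<N$,
$$\sum_{k<N}\omega_k\|b_k\|^2=D-\frac{\|V_N\|^2}{N+1}. \tag{10}$$

Now let $W_k=\langle d_k,c_k-a_N\rangle/m_k$. Then
$$W_{k+1}-W_k=\omega_k\langle b_k,c_k-a_N\rangle-\langle d_{k+1},h_k\rangle.$$
Also $2\langle d_{k+1},h_k\rangle=\|d_{k+1}\|^2-\|d_k\|^2+\|h_k\|^2$. Summing over $k<N$,
$$\sum_{k<N}\omega_k\langle b_k,c_k-a_N\rangle=W_N-W_0+\tfrac12\big(D-\|V_N\|^2\big). \tag{11}$$

*Step 3: use (7).* Applied to $(a_k,V_k)$ and $(a_N,V_N)$, inequality (7) gives
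$$\langle b_k,c_k-a_N\rangle\ge\|b_k\|^2-\langle b_k,e_k\rangle.$$
Applied to $(a_N,V_N)$ and $(z^*,0)$, it gives
$$-W_0=\frac{\langle V_N,a_0-a_N\rangle}{N+1}\le\frac{R_0\|V_N\|-\|V_N\|^2}{N+1}.$$
Moreover $W_N=\langle h_N,e_N\rangle$. Substituting these facts and (10) into (11), we get
$$\tfrac12\|V_N\|^2+\tfrac12D\le\frac{R_0\|V_N\|}{N+1}+\sum_{k<N}\omega_k\langle b_k,e_k\rangle+\langle h_N,e_N\rangle.$$
By Cauchy–Schwarz, (10), the bound $\omega_k\le2/m_k^2$ and (9), the last two terms sum to at most
$$\Big(\sum_{k<N}\omega_k\|b_k\|^2+\|h_N\|^2\Big)^{1/2}\Big(\sum_{k<N}\omega_k\|e_k\|^2+\|e_N\|^2\Big)^{1/2}\le\sqrt{2D}\,\sqrt{2E}\le\tfrac12D.$$
Hence $\frac12\|V_N\|^2\le R_0\|V_N\|/(N+1)$. ∎

### 4.3 Initialization and total cost

Let $\bar z$ be the starting point. Compute
$$\hat z=(I+B/L)^{-1}\big(\bar z-F(\bar z)/L\big),\qquad\hat v=L(\bar z-\hat z)-F(\bar z)+F(\hat z)\in T(\hat z).$$
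The map $\bar z\mapsto\hat z$ is $2$-Lipschitz and fixes $z^*$. Therefore $\|\hat z-\bar z\|\le3R$ and $\|\hat v\|\le6LR$, which gives
$$\|\hat z+2\lambda\hat v-\bar z\|\le15\kappa R.$$
Apply Lemma 6 with $c=\bar z$ and $\delta=1/(15\kappa)$. After $O(\kappa^2\log(2\kappa))$ calls we have $(a_0,V_0)\in\mathcal G$ with $R_0\le2R$.

From this pair, run the iteration of Section 4.2 with $N=1,2,4,\dots$ until $\|V_N\|\le\lambda\varepsilon$. Return
$$(z,v)=(a_N-2V_N,\ V_N/\lambda)\in\operatorname{gra}T.$$
By Lemma 7, the test succeeds once $N+1\ge4R/(\lambda\varepsilon)$. The runs therefore use $O(1+R/(\lambda\varepsilon))$ outer steps in total, and each step costs $O(\kappa^2)$ calls. Since $\kappa^2/\lambda=\kappa L$, Theorem 1 follows. ∎

## 5. Proof of Theorem 3

Replacing $f(z)$ by $L(R/16)^2f(16z/R)$ reduces the claim to the case $L=1$, $R=16$. We hide a stationary point in a randomly placed cylinder, outside which the gradient has norm at least $1$.

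**Construction.** For $t\in\mathbb R$ and $\alpha\ge0$, define
$$H(t,\alpha)=\tfrac12\big[(t+\alpha)_+^2+(t-\alpha)_+^2-t^2\big].$$
Its partial derivatives are
$$H_t=\max\{|t|,\alpha\},\qquad H_\alpha=(t+\alpha)_+-(t-\alpha)_+\ge0.$$
Write $x=(t,\xi)\in\mathbb R\times\mathbb R^n$. For $\xi^*$ with $\|\xi^*\|=16$, set
$$s=\|\xi-\xi^*\|/8,\qquad\alpha(\xi)=1-(1-s^2)_+^2\in[0,1],$$
$$f_{\xi^*}(t,\xi,y)=H(t,\alpha(\xi))-\tfrac12\|y\|^2.$$
Then
$$F=(H_t,\ H_\alpha\nabla\alpha,\ y),\qquad\nabla\alpha=\tfrac1{16}(1-s^2)_+(\xi-\xi^*).$$
The point $z^*=(0,\xi^*,0)$ is a zero of $F$, and $\|z^*\|=16$.

**Smoothness.** We have $\|\nabla\alpha\|=\frac12s(1-s^2)_+\le\frac14$. For $s<1$, the eigenvalues of $\nabla^2\alpha$ are $(1-s^2)/16$ and $(1-3s^2)/16$. For $s>1$ they vanish. Hence $\|\nabla^2\alpha\|\le\frac18$ whenever $s\ne1$.

Outside the null set $\{s=1\}\cup\{|t|=\alpha\}$, the Hessian in $(t,\xi)$ equals
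$$
\begin{pmatrix}-1&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&\nabla\alpha^{\top}\\\nabla\alpha&\nabla\alpha\nabla\alpha^{\top}+(t+\alpha)\nabla^2\alpha\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&2\nabla\alpha\nabla\alpha^{\top}+2\alpha\nabla^2\alpha\end{pmatrix}
$$
in the regions $t<-\alpha$, $|t|<\alpha$ and $t>\alpha$, respectively. The middle matrix has norm at most $\frac14+\frac1{16}+\frac14<1$. The lower block of the last matrix has norm at most $\frac18+\frac14<1$.

So $\nabla f_{\xi^*}$ is locally Lipschitz, and its derivative has norm at most $1$ almost everywhere. It is therefore $1$-Lipschitz.

**Weak Minty condition.** Since $H_\alpha\ge0$, $\langle\nabla\alpha,\xi-\xi^*\rangle\ge0$ and $H_t\ge|t|$,
$$\langle F(z),z-z^*\rangle=tH_t+H_\alpha\langle\nabla\alpha,\xi-\xi^*\rangle+\|y\|^2\ge-H_t^2\ge-\|F(z)\|^2.$$

**Hardness.** Consider the closed cylinder $\{z:\|\xi-\xi^*\|\le8\}$. On its open complement, $f_{\xi^*}$ equals
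$$f_\circ=H(t,1)-\tfrac12\|y\|^2,$$
which does not depend on $\xi^*$. There we also have $\|F\|\ge H_t\ge1$.

Choose $\xi^*$ uniformly on the sphere of radius $16$. If $\|\xi-\xi^*\|\le8$, then $\xi\ne0$ and
$$\Big\langle\frac{\xi}{\|\xi\|},\frac{\xi^*}{16}\Big\rangle\ge\frac{\|\xi\|^2+192}{32\|\xi\|}\ge\frac{\sqrt3}2.$$
For a uniformly random unit vector $\theta\in\mathbb R^n$, a fixed unit vector $e$ and $0\le\tau<1$, one has $\Pr[\langle e,\theta\rangle\ge\tau]\le e^{-n\tau^2/2}$ [4, Lemma 2.2]. So any fixed point lies in the cylinder with probability at most $e^{-3n/8}$.

Fix the algorithm's random seed and run it on $f_\circ$. Its queries and its output are at most $N+1$ points, none of which depends on $\xi^*$. With probability at least $1-(N+1)e^{-3n/8}$, all of them avoid the cylinder. In that event the run on $f_{\xi^*}$ is identical, and its output has $\|F\|\ge1=LR/16$.

Averaging over the seed, and then fixing a suitable $\xi^*$, proves the theorem. ∎

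## 6. What remains open

The admissible range of $\rho$ is now determined under both assumptions. Under cohypomonotonicity, so is the optimal deterministic dependence on $\varepsilon$. I do not know whether the dependence on $\kappa$ in Theorem 1 is optimal. In particular, it is open whether $K^2$ in Theorem 2 can be reduced to $K$, as it can for unconstrained quadratics. Stochastic oracles are not treated here.
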